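\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\alp}{alph}

\begin{document}

\title[Deciding uniform recurrence of morphic sequences]{An elementary proof that uniform recurrence of morphic sequences is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Durand and Mitrofanov that one can decide whether a morphic sequence is uniformly recurrent.
It rests on a gluing lemma, which provides a finite certificate of uniform recurrence.
It uses no return words, Rauzy schemes, Perron--Frobenius theory or algorithm for the periodicity problem.
\end{abstract}

\maketitle

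\section{Introduction}

This note concerns the following problem, posed by Nicolas and Pritykin \cite{NP}.

\medskip

{\bf Input:}
Morphisms $\sigma : A^* \to A^*$ and $\phi : A^* \to B^*$ over finite alphabets, both possibly erasing, and a letter $a$ on which $\sigma$ is prolongable.

{\bf Question:}
Is the image $x=\phi(y)$ of the fixed point $y=\sigma^\infty(a)$ a uniformly recurrent sequence?

\medskip

We give a new proof of the result obtained independently by Durand \cite{DurUR} and Mitrofanov \cite{Mit11}.

\begin{theo}
\label{theo:main}
There is an algorithm that answers this question for every input.
\end{theo}

Durand bounds the number of derived sequences of $x$, using return words to sets of words.
Mitrofanov uses Rauzy schemes in \cite{Mit11}, and outlines a shorter argument in \cite{Mit14}.
The latter is the closest to ours: it records in a table the occurrences of the words produced at one level of the iteration inside those produced at a higher level, and waits for the table to repeat.
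All three proofs call on the decidability of ultimate periodicity for morphic sequences \cite{DurPer,MitPer}.
They also classify the letters by their growth $n^d\theta^n$, and compute explicit constants for this growth.
We keep their idea of looking for a repetition between two levels, but we need none of these tools.

Put $h_n=\phi\sigma^n$.
Suppose that for some $n<m$, and for all factors $u,v$ of $y$,
\begin{equation}
\label{eq:transfer}
h_n(u) \text{ occurs in } h_n(v) \quad\Longrightarrow\quad h_m(u) \text{ occurs in } h_m(v).
\end{equation}
This implication can be iterated.
So if the single prefix $h_n(a)$ of $x$ occurs with bounded gaps, then all prefixes do.
We show that \eqref{eq:transfer} follows from a finite test on short words.
This leads to the notion of a \emph{certificate}, a quadruple of integers satisfying three decidable conditions (Definition~\ref{defi:cert}).

\begin{theo}
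\label{theo:cert}
For a reduced input (Section~\ref{subsec:reduce}), the sequence $x$ is uniformly recurrent if and only if it is periodic or there exists a certificate.
\end{theo}

A certificate proves uniform recurrence with no assumption on $x$.
We can therefore simply search for one, while also searching for a period and for a word that refutes uniform recurrence.
The constants in our estimates serve only to show that the search ends, and they are never computed.

Section~\ref{sec:background} fixes the notation and reduces the input.
Section~\ref{sec:bounds} contains the two estimates we need.
Theorems~\ref{theo:cert} and~\ref{theo:main} are proved in Section~\ref{sec:decid}, and Section~\ref{sec:remarks} compares the argument with the earlier ones.
Every lemma is proved in full, and references are given only for credit.

\section{Background and reductions}
\label{sec:background}

\subsection{Words, sequences and morphisms}

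We write $\alp(w)$ for the set of letters of a word $w$, $\LL(x)$ for the set of factors of a sequence $x$, and $\LL_N(x)$ for the set of those of length $N$.
The sequence $x$ is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors, that is, occurs with bounded gaps.

An integer $p\geq 1$ is a \emph{period} of a word or sequence $w$ if $w_i=w_{i+p}$ whenever both letters exist.
In particular, every $p\geq |w|$ is a period of a non-empty word $w$.
With this convention, the distance between two distinct occurrences of $w$ is always a period of $w$.
A sequence is \emph{periodic} if it has a period, and it is then uniformly recurrent.
Note that $p$ is a period of $x$ as soon as it is a period of every word of $\LL_{p+1}(x)$.

For a morphism $h$ defined on $A^*$, let $|h|=\max_{b\in A}|h(b)|$.
It is \emph{non-erasing} if no letter has an empty image.
That $\sigma$ is \emph{prolongable} on $a$ means that $\sigma(a)$ begins with $a$ and $|\sigma^n(a)|\to\infty$.
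Then $y=\sigma^\infty(a)$ is the sequence having all the $\sigma^n(a)$ as prefixes.
It satisfies $\sigma(y)=y$, so $x=h_n(y)$ for all $n$.

\subsection{Reduced inputs}
\label{subsec:reduce}

Call the input \emph{reduced} if $\sigma$ and $\phi$ are non-erasing, every letter of $A$ occurs in $\sigma(a)$, and
\begin{equation}
\label{eq:idem}
\alp(\sigma^n(b))=\alp(\sigma(b)) \qquad (b\in A,\ n\geq 1).
\end{equation}
The following reduction is standard (compare \cite{CN}).

\begin{lemma}
\label{lemma:reduce}
One can decide whether $x$ is infinite and, if so, compute a reduced input that defines the same sequence $x$.
\end{lemma}

\begin{proof}
The Boolean matrix recording which letters occur in each $\sigma(b)$ has an idempotent power, say the $k$-th.
Replace $\phi$ by $\phi\sigma^k$ and $\sigma$ by $\sigma^k$.
This does not change $x$.
Now \eqref{eq:idem} holds, and $\phi(b)$ is empty if and only if $\phi\sigma(b)$ is.
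Thus, if $E$ is the set of letters erased by $\phi$, we have $b\in E$ if and only if $\sigma(b)\in E^*$.

If $a\in E$, then $x$ is empty.
Otherwise, delete the letters of $E$ from $A$ and from the images of $\sigma$.
This preserves \eqref{eq:idem} and all the words $\phi\sigma^n(a)$, and it makes both morphisms non-erasing.
Then $x$ is infinite if and only if $\sigma(a)\neq a$.
Finally, restrict the alphabet to $\alp(\sigma(a))$.
\end{proof}

From now on the input is reduced.
Put $Q=|\phi||\sigma|$.
Since $|w|\leq|\phi(w)|\leq|\phi||w|$ and $|w|\leq|\sigma(w)|\leq|\sigma||w|$ for every word $w$, we have
\begin{equation}
\label{eq:Q}
Q^{-1}|h_n(u)|\leq |h_{n+1}(u)|\leq Q|h_n(u)| \qquad (u\in A^*,\ n\geq 0).
\end{equation}

\begin{lemma}
\label{lemma:factors}
Given $b\in A$ and $N\geq 1$, one can list the factors of length at most $N$ of the words $\sigma^n(b)$, $n\geq 0$, and those of the words $h_n(b)$, $n\geq 0$.
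In particular, one can compute $\LL_N(y)$ and $\LL_N(x)$, and test whether a given integer is a period of $x$.
\end{lemma}

\begin{proof}
If $h$ is non-erasing, a factor of $h(w)$ of length at most $N$ occurs in $h(u)$ for some factor $u$ of $w$ of length at most $N$.
So the first list is obtained from $\{b\}$ by adding the factors of length at most $N$ of $\sigma(u)$, for each listed word $u$, until nothing new appears.
The second list is read off from the images under $\phi$ of the words of the first.
\end{proof}

\subsection{Bounded and growing letters}

Call a letter $b$ \emph{bounded} if $\sigma^2(b)=\sigma(b)$, and \emph{growing} otherwise.
A word is \emph{bounded} if all its letters are.

If $b$ is growing, then $|\sigma^n(b)|$ is strictly increasing for $n\geq 1$.
Indeed, suppose that two consecutive lengths are equal.
By \eqref{eq:idem}, $\sigma$ then permutes the letters of $\sigma(b)$.
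This permutation is idempotent, again by \eqref{eq:idem}, so it is the identity and $b$ is bounded.
It follows that $\sigma(w)$ is bounded if and only if $w$ is.

The next lemma is a form of a classical dichotomy \cite{ER,Pan}.
It involves the following condition, which is clearly decidable.
\begin{itemize}
\item[(P)]
There are a growing letter $f$, an integer $1\leq k\leq \#A$ and a non-empty bounded word $v$ such that $\sigma^k(f)$ ends with $fv$ or begins with $vf$.
\end{itemize}

\begin{lemma}
\label{lemma:bounded}
If {\rm (P)} holds, then $x$ is uniformly recurrent if and only if $|\phi\sigma(v)|$ is a period of $x$.
If {\rm (P)} fails, then there is an integer $g\geq 1$ such that every word of $\LL_g(y)$ contains a growing letter.
\end{lemma}

\begin{proof}
If (P) holds, then $\sigma(v)^{j-1}$ occurs in $\sigma^{jk}(f)$ for every $j\geq 1$.
So $x$ has arbitrarily long factors with period $p=|\phi\sigma(v)|$.
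If $x$ is uniformly recurrent, these factors contain all the words of $\LL_{p+1}(x)$, and $p$ is a period of $x$.
The converse is clear.

Suppose that (P) fails.
For a growing letter $b$, let $f_n$ be the last growing letter of $\sigma^n(b)$, and let $s_n$ be the bounded word that follows it.
Since $f_{n+1}$ is the last growing letter of $\sigma(f_n)$, for each $n\geq\#A$ there is $1\leq k\leq\#A$ with $f_{n+k}=f_n$.
For such $n$ the word $\sigma(f_n)$ ends with a growing letter, as otherwise $\sigma^k(f_n)$ would satisfy (P).
Hence $s_{n+1}=\sigma(s_n)$ for $n\geq\#A$, and $(s_n)$ is eventually constant.
The same holds for prefixes.
So there is $t$ such that all bounded prefixes and suffixes of all the words $\sigma^n(b)$, $b\in A$, have length at most $t$.

Now consider a bounded factor of $\sigma^{n+1}(b)=\sigma^n(\sigma(b))$.
Either it lies inside $\sigma^n(d)$ for a single letter $d$, or it consists of a bounded suffix, the images of at most $|\sigma|$ bounded letters, and a bounded prefix.
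By induction on $n$, its length is at most $2t+|\sigma|^2$.
\end{proof}

\section{Bounds for return times and periods}
\label{sec:bounds}

In this section we assume that (P) fails, and $g$ is given by Lemma~\ref{lemma:bounded}.

\subsection{A linearly recurrent sublanguage}

Choose a growing letter $c$ for which the set $C=\alp(\sigma(c))$ is minimal under inclusion.
By \eqref{eq:idem}, $\sigma(C)\subset C^*$, so $\alp(\sigma(d))=C$ for every growing letter $d\in C$.
There is such a letter, so we may assume that $c\in C$.
Then, for all $n$ and all $d\in C$,
\begin{equation}
\label{eq:C}
h_n(d) \text{ occurs in } h_{n+1}(c), \quad\text{and}\quad h_n(c) \text{ occurs in } h_{n+1}(d) \text{ if $d$ is growing.}
\end{equation}
Let $Z\subset\LL(x)$ be the set of factors of the words $h_n(c)$, $n\geq 0$.
Each word of $Z$ occurs in $h_n(c)$ for all large $n$.

The next lemma is the usual proof of linear recurrence \cite{Dur98,DL}.
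The idea of comparing $\LL(x)$ with such a sublanguage comes from \cite{NP} and is used in \cite{Mit11,Mit14}.

\begin{lemma}
\label{lemma:LR}
There is an integer $K$ such that every non-empty word $w\in Z$ occurs in every word of $Z$ of length at least $K|w|$.
Consequently, $x$ is uniformly recurrent if and only if $\LL(x)=Z$.
\end{lemma}

\begin{proof}
Choose $k$ such that $\sigma^k(c)$ contains every word of length at most $g+1$ that occurs in some $\sigma^j(c)$.
Let $n$ be the least integer with $|h_n(c)|\geq|w|$.
By \eqref{eq:Q}, $|h_n(c)|\leq Q|w|$.

For some $j$ the word $w$ occurs in $h_{n+1}(\sigma^j(c))$.
Let $u$ be a shortest factor of $\sigma^j(c)$ such that $w$ occurs in $h_{n+1}(u)$.
By \eqref{eq:C}, a growing letter of $C$ has an image of length at least $|w|$ under $h_{n+1}$.
So only the first and last letters of $u$ can be growing, and $|u|\leq g+1$.
Therefore $w$ occurs in $h_{n+k+1}(c)$, and hence in $h_{n+k+2}(d)$ for every growing $d\in C$.

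Any $w'\in Z$ occurs in some $h_{n+k+2}(\sigma^i(c))$.
This word is a concatenation of blocks $h_{n+k+2}(d)$, $d\in C$, each of length at most $|h_{n+k+3}(c)|\leq Q^{k+4}|w|$.
Put $K=(g+1)Q^{k+4}$.
If $|w'|\geq K|w|$, then $w'$ contains $g$ consecutive blocks.
One of them comes from a growing letter, and so contains $w$.

Thus $x$ is uniformly recurrent if $\LL(x)=Z$.
Conversely, if $x$ is uniformly recurrent, each of its factors occurs in $h_n(c)$ for large $n$.
\end{proof}

\subsection{Rigid morphisms}

\begin{defi}
Let $L\geq 1$.
A non-erasing morphism $h:A^*\to B^*$ is \emph{$L$-rigid} if, for every $u\in\LL_L(y)$, all the periods of $h(u)$ are greater than $3|h|$.
\end{defi}

The next proposition takes the place of the statement, proved in \cite{DurUR} (following \cite{Dur11}) and in \cite{Mit11}, that all letters have the same growth type.
Its second step adapts the counting argument of those papers, and \eqref{eq:period} is a known consequence of linear recurrence \cite{DHS}.

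\begin{prop}
\label{prop:rigid}
If $x$ is uniformly recurrent and not periodic, then there is $L$ such that $h_n$ is $L$-rigid for infinitely many $n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:LR}, $\LL(x)=Z$.
We first note that
\begin{equation}
\label{eq:period}
p>|w|/(2K) \qquad\text{for every period $p$ of every word } w\in\LL(x).
\end{equation}
Otherwise $|w|\geq K(p+1)$, so $w$ contains all the words of $\LL_{p+1}(x)$ and $p$ is a period of $x$.

By compactness of $[0,1]^A$, there is an infinite set $\mathcal{N}$ of integers such that
\[
\mu(u)=\lim_{n\in\mathcal{N}} \frac{|h_n(u)|}{|h_n|}
\]
exists for all letters $u$, and hence for all words.
The function $\mu$ is additive, and by \eqref{eq:Q} we have $\mu(u)>0$ if and only if $\mu(\sigma(u))>0$.
Call a letter $b$ \emph{heavy} if $\mu(b)>0$.
As $\sigma(a)$ contains every letter, $\mu(\sigma(a))\geq 1$, so $a$ is heavy.

\smallskip
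\emph{Step 1: heavy letters occur infinitely often in $y$.}
Write $\sigma^2(a)=aw$, so that $y=aw\sigma^2(w)\sigma^4(w)\cdots$.
It suffices to show that $\mu(w)>0$.
A growing letter has an image of length at least $2$ under $\sigma^2$, and $\sigma^n(a)$ has at least $\lfloor|\sigma^n(a)|/g\rfloor$ occurrences of growing letters.
Hence
\[
|h_n(w)|\geq|\sigma^n(w)|=|\sigma^{n+2}(a)|-|\sigma^n(a)|\geq\frac{|\sigma^n(a)|}{g}-1\geq\frac{|h_n(a)|}{g|\phi|}-1 .
\]
Dividing by $|h_n|$, which tends to infinity, gives $\mu(w)>0$.

\smallskip
\emph{Step 2: heavy letters occur with bounded gaps in $y$.}
Suppose not.
By Step~1, there are heavy letters $e,f$ and factors $eu_if$ of $y$, $i\geq 1$, such that $\mu(u_i)=0$ and $|u_i|$ is strictly increasing.
Passing to a subsequence, we may assume that for each letter the number of its occurrences in $u_i$ is non-decreasing in $i$.
Then $|h_n(u_i)|$ is strictly increasing in $i$, for every $n$.

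Let $T=36K^4+1$, and take $n\in\mathcal{N}$ so large that
\[
|h_n(u_T)|\leq N, \qquad\text{where } N=\min(|h_n(e)|,|h_n(f)|).
\]
Let $E$ be the suffix of $h_n(e)$ of length $N$, and $F$ the prefix of $h_n(f)$ of length $N$.
The words $Eh_n(u_i)F$, $1\leq i\leq T$, are factors of $x$ with distinct lengths, all at most $3N$.
By Lemma~\ref{lemma:LR} they all occur in the prefix of $x$ of length $3KN$.
They give $T$ distinct pairs formed by an occurrence of $E$ and an occurrence of $F$ in this prefix.
But by \eqref{eq:period}, distinct occurrences of $E$ are more than $N/(2K)$ apart, so the prefix contains at most $6K^2$ of them, and likewise for $F$.
Thus $T\leq 36K^4$, a contradiction.

\smallskip
By Step 2, there is $L$ such that $\mu(u)>6K$ for all $u\in\LL_L(y)$.
For all large $n\in\mathcal{N}$, these finitely many words satisfy $|h_n(u)|\geq 6K|h_n|$.
Then $h_n$ is $L$-rigid by \eqref{eq:period}.
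\end{proof}

\section{Decidability of uniform recurrence}
\label{sec:decid}

\subsection{The gluing lemma}

For a non-erasing morphism $h:A^*\to B^*$, let $R_L(h)$ be the set of pairs $(u,v)$ of non-empty factors of $y$ such that
\[
|u|\leq L+1, \qquad h(u) \text{ occurs in } h(v), \qquad |h(v)|\leq|h(u)|+2|h| .
\]
These conditions imply $|v|\leq|h(v)|\leq(L+3)|h|$.
So $R_L(h)$ is finite, and it is computable by Lemma~\ref{lemma:factors}.

\begin{lemma}
\label{lemma:glue}
Let $h,h':A^*\to B^*$ be non-erasing morphisms such that $h'$ is $L$-rigid and $R_L(h)\subset R_L(h')$.
Let $u,v$ be non-empty factors of $y$.
If $h(u)$ occurs in $h(v)$, then $h'(u)$ occurs in $h'(v)$.
\end{lemma}

\begin{proof}
Fix an occurrence of $h(u)$ in $h(v)$.
For an interval $I$ of positions of $u$, let $u_I$ be the corresponding factor.
Let $J(I)$ be the smallest interval of positions of $v$ such that the block $h(v_{J(I)})$ contains the block $h(u_I)$ of this occurrence.
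By minimality, $|h(v_{J(I)})|\leq|h(u_I)|+2|h|$.
So when $\#I\leq L+1$, the pair $(u_I,v_{J(I)})$ belongs to $R_L(h)$, and hence to $R_L(h')$.
We can then choose an occurrence $o_I$ of $h'(u_I)$ in $h'(v)$ that lies inside the block $h'(v_{J(I)})$.
This settles the case $|u|\leq L+1$.

Suppose that $|u|>L+1$, and let $I\subset I'$ be intervals of cardinalities $L$ and $L+1$.
Since $J(I)\subset J(I')$, the block $h'(v_{J(I')})$ contains both $o_I$ and the copy of $h'(u_I)$ that is part of $o_{I'}$.
The length of this block is at most
\[
|h'(u_{I'})|+2|h'|\leq|h'(u_I)|+3|h'| .
\]
The two occurrences of $h'(u_I)$ are therefore at distance at most $3|h'|$, and by rigidity they coincide.
In other words, $o_{I'}$ extends $o_I$.

Two consecutive intervals of cardinality $L+1$ intersect in an interval $I$ of cardinality $L$, and the occurrences chosen for them both extend $o_I$.
So all these occurrences fit together into an occurrence of $h'(u)$ in $h'(v)$.
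\end{proof}

\subsection{Certificates}

\begin{defi}
\label{defi:cert}
A \emph{certificate} is a quadruple of integers $(L,n,m,r)$, with $L,r\geq 1$ and $0\leq n<m$, such that
\begin{enumerate}
\item $h_m$ is $L$-rigid;
\item $R_L(h_n)\subset R_L(h_m)$;
\item $h_n(a)$ occurs in $h_n(v)$ for every $v\in\LL_r(y)$.
\end{enumerate}
\end{defi}

By Lemma~\ref{lemma:factors}, one can test whether a given quadruple is a certificate.

\begin{proof}[Proof of Theorem~\ref{theo:cert}]
A periodic sequence is uniformly recurrent.
Suppose that $(L,n,m,r)$ is a certificate, and put $\tau=\sigma^{m-n}$.
Then $h_m=h_n\tau$, and $\tau$ maps $\LL(y)$ into itself.
Let $v\in\LL_r(y)$.
Starting from condition (3) and applying Lemma~\ref{lemma:glue} repeatedly, we find that
\[
h_n\tau^j(a) \text{ occurs in } h_n\tau^j(v) \qquad\text{for all } j\geq 0 .
\]
For fixed $j$, the sequence $x=h_n\tau^j(y)$ is a concatenation of words from the finite set $h_n\tau^j(\LL_r(y))$.
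So its prefix $h_n\tau^j(a)$ occurs in it with bounded gaps.
These prefixes are arbitrarily long, and therefore $x$ is uniformly recurrent.

Conversely, let $x$ be uniformly recurrent and not periodic.
Then (P) fails by Lemma~\ref{lemma:bounded}, and Proposition~\ref{prop:rigid} gives $L$ such that infinitely many $h_n$ are $L$-rigid.
If $h$ is $L$-rigid, every word of $\LL_L(y)$ has an image longer than $|h|$.
For $(u,v)\in R_L(h)$, the bound $|h(v)|\leq(L+3)|h|$ then forces $|v|<L(L+3)$.
Thus $R_L(h)$ lies in a finite set that does not depend on $h$.
Hence there are $n<m$ such that $h_m$ is $L$-rigid and $R_L(h_n)=R_L(h_m)$.
Finally, condition (3) holds for large $r$, because $x$ is uniformly recurrent and $|h_n(v)|\geq|v|$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Apply Lemma~\ref{lemma:reduce}.
If $x$ is finite, answer \emph{no}; otherwise we have a reduced input.
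If (P) holds, answer by testing the period given by Lemma~\ref{lemma:bounded}.
If (P) fails, choose $c$ as in Section~\ref{sec:bounds}, and run the following tests for $N=1,2,\dots$ until one succeeds.
\begin{enumerate}
\item If some word of $\LL_N(x)$ is not in $Z$, answer \emph{no}.
\item If $N$ is a period of $x$, answer \emph{yes}.
\item If there is a certificate whose entries are at most $N$, answer \emph{yes}.
\end{enumerate}
Each test is effective by Lemma~\ref{lemma:factors}.
By Lemma~\ref{lemma:LR}, the first test succeeds for some $N$ exactly when $x$ is not uniformly recurrent.
By Theorem~\ref{theo:cert}, one of the other two succeeds for some $N$ exactly when $x$ is uniformly recurrent.
So the algorithm stops, and its answer is correct.
\end{proof}

\section{Remarks and conclusions}
\label{sec:remarks}

\subsection{Comparison with the earlier proofs}

Lemmas~\ref{lemma:reduce}, \ref{lemma:factors}, \ref{lemma:bounded} and~\ref{lemma:LR} are known in substance.
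The simplification comes from three changes.

First, the tables of \cite{Mit14} record the relative positions of all occurrences, and one must show that each table determines the next.
In \cite{DurUR}, a new substitution is built for each derived sequence.
The set $R_L(h_n)$ records no positions and does not have to determine $R_L(h_{n+1})$.
Rigidity recovers the positions, in Lemma~\ref{lemma:glue}.

Second, rigidity is checked at a single level.
The algorithm therefore needs neither computable growth constants nor prior knowledge that $x$ is not periodic.
This is why the periodicity problem drops out.

Third, rigidity is needed only along a subsequence, so compactness replaces the theory of growth types.
The argument also accepts bounded letters and any non-erasing $\phi$.
There is no need to rewrite the input as a coding of a fixed point of a growing substitution.

\subsection{What is not obtained}

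We give no bound on the running time.
The paper \cite{DurUR} also bounds the number of derived sequences and shows that uniformly recurrent morphic sequences are primitive substitutive.
These results are neither used nor reproved here.

\end{document}
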